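\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}\newcommand{\W}{\mathbb W}\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cZ}{\mathcal Z}\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\title{Hyperplane sections with non-simple singularities\\ and variations of Hodge structure in every dimension}
\author{Claude}
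\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlson, Toledo and Simpson in dimension $2$, and M\'egy in dimensions $3$ to $6$, built projective manifolds with variations of Hodge structure from generic linear systems of hypersurfaces. We prove that generic systems fail from dimension $7$ on. We then construct special families that work in every dimension, with the full monodromy group and a generically immersive period map. The construction applies to projective spaces and quadrics of odd dimension, and to any smooth projective variety after multiplying it by a projective space.

\medskip\noindent Keywords: variations of Hodge structure, monodromy, nearby cycles.\\
Mathematics Subject Classification: 14D05, 14D07, 32S40.
\end{abstract}

\section{Introduction}

A family of hypersurfaces gives a variation of Hodge structure (VHS) on the set of its smooth members. If the monodromy around the singular members is finite, a covering removes it and leaves a VHS on a projective manifold. For generic families this has been done up to dimension six. The aim of this paper is to reach every dimension.

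\begin{para}\label{not}
Let $X$ be a smooth connected complex projective variety of odd dimension $n+1\ge3$, let $L$ be a very ample line bundle, and let $\W\neq0$ be a polarizable rational VHS on $X$. Write $X_F$ for the zero locus of a section $F$ of $L$, and $U\subset\P^\vee=|L|$ for the set of smooth $X_F$. Let $\V$ be the VHS on $U$ with fibres
\[\operatorname{Coker}\big(H^n(X,\W)\to H^n(X_F,\W)\big).\]
We call a smooth connected subvariety $Z\subset U$ \emph{completable} if there are a finite Galois \'etale covering $p:\widetilde Z\to Z$ and a smooth projective compactification $i:\widetilde Z\hookrightarrow Y$ such that $\V_Y=i_*p^*\V$ is a VHS on $Y$.
\end{para}

Carlson--Toledo \cite{CT} and Simpson \cite{Si} showed that $U\cap\P^2$ is completable for a generic plane $\P^2\subset\P^\vee$, if $L$ is ample enough. M\'egy \cite[Th\'eor\`eme 1.2]{M1} proved this for a generic $\P^m$, with $Y$ finite over $\P^m$, when $3\le m\le6$ and $L$ is $m$-jet ample. Eyssidieux and M\'egy \cite{EM} then treated arbitrary complete families of hypersurfaces with simple singularities and studied their period maps. All these arguments use the finiteness of the monodromy of simple singularities. Non-simple singularities occur in codimension $7$, so every complete subvariety of $\P^\vee$ of dimension at least $7$ meets them.

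Our main result has no bound on the dimension.

\begin{theorem}\label{main}
For every $m\ge2$ there is an integer $d_0(m)$ with the following property. Let $X,\W$ be as in \ref{not}, let $M$ be a very ample line bundle, and let $B$ be the base locus of a general pencil in $|M|$. Assume that
\begin{equation}\tag{H}
H^{n-1}(X,\W)\longrightarrow H^{n-1}(B,\W)\quad\text{is surjective.}
\end{equation}
Let $L=M^d$ with $d\ge d_0(m)$. Then there is a locally closed embedding $\A^m\subset\P^\vee$ such that $U_m=U\cap\A^m$ is nonempty and
\begin{itemize}
\item[(a)] $U_m$ is completable;
\item[(b)] $\pi_1(U_m)\to\pi_1(U)$ is surjective;
\item[(c)] the period map of $\V_Y$ is generically immersive.
\end{itemize}
\end{theorem}

Condition (H) holds for $\P^{n+1}$ and for quadrics, where $B$ has no odd cohomology. It also holds for $X=S\times\P^r$ and $M=M_S\boxtimes\cO(1)$ whenever $r>\dim S$. Indeed $B$ is then a $\P^{r-2}$-subbundle of $X\to S$, and the Leray--Hirsch theorem applies. So \emph{every} smooth projective variety $S$ of positive dimension, with any polarizable rational VHS, gives examples in all dimensions through $X=S\times\P^{\dim S+1}$.

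For projective space we can keep a linear parameter space.

\begin{theorem}\label{linear}
Let $X=\P^{n+1}$ with $n\ge2$ even, $\W=\Q$ and $L=\cO(d)$ with $d\ge5$ prime. For every $1\le m\le d-1$ there is a linear subspace $\P^m\subset\P^\vee$ such that $U_m=U\cap\P^m$ satisfies (a), (b) and (c).
\end{theorem}

By (b), the monodromy group of $\V_Y$ has finite index in that of the universal family. In Theorem \ref{linear} it is therefore an arithmetic lattice in the orthogonal group of the vanishing cohomology, by Beauville \cite[Th\'eor\`eme 4]{Be}.

The families have to be special, because M\'egy's bound is optimal for generic ones.

\begin{theorem}\label{seven}
Let $X,L,\W$ be as in \ref{not}, with $L$ $5$-jet ample. If $m\ge7$ and $\P^m\subset\P^\vee$ is generic, then $\V$ has monodromy of infinite order around some punctured disc in $U\cap\P^m$. In particular $U\cap\P^m$ is not completable.
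\end{theorem}

Two features of M\'egy's theorem are not retained in Theorem \ref{main}. The manifold $Y$ can be chosen generically finite over the closure of $\A^m$, but we do not claim that it is finite. And we do not know whether (H) can be removed.

Our hypersurfaces have equations $G=\sigma^df(\tau/\sigma)$. Here $(\sigma,\tau)$ is a pencil in $|M|$, the section $G$ is fixed, and the polynomial $f$ varies. Their cohomology is computed on the line $\P^1$ with coordinate $t=\tau/\sigma$. When $f$ degenerates, this line breaks into a tree. We arrange that the coefficient system has no invariants around the nodes of the tree, so that they contribute no unipotent monodromy. This depends on congruences for the sizes of the clusters of roots of $f$. We impose them by requiring $f'=f_1^a$ and $f_1'=f_2^a$ for a suitable exponent $a$.

The underlying mechanism is classical for cyclic covers of $\P^1$ \cite{DM}. Related compact orbifolds arise from quantum representations \cite{EF}. The fact that simple elliptic singularities produce infinite monodromy is familiar in examples \cite[Example 6.2]{KL}. For the universal family in high degree, infinitesimal Torelli theorems are due to Green \cite{Gre} and, with coefficients, to M\'egy \cite{M2}. We give a direct argument suited to our subfamilies.

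Section \ref{s2} collects preliminaries. Section \ref{s3} defines the families and Section \ref{s4} studies their degenerations. Theorems \ref{main} and \ref{linear} are proved in Section \ref{s5}, and Theorem \ref{seven} in Section \ref{s6}.

\section{Notation and background}\label{s2}

We use the theory of Milnor fibres of isolated singularities as presented in \cite[\S\S1--3]{AGV}. A line bundle is \emph{$k$-jet ample} if its sections surject onto $\bigoplus\cO_{x_i}/\mathfrak m_{x_i}^{k_i}$ for all distinct points $x_i$ and all $k_i\ge1$ with $\sum k_i=k+1$.

\begin{para}
An \emph{arc} in a variety $Z$ is a morphism $C\to Z$ from a smooth algebraic curve, together with a point $0$ of the smooth completion of $C$. We write $\lambda$ for a local parameter at $0$ and $T$ for the monodromy around $0$. We freely shrink $C$ and replace $\lambda$ by one of its roots, which replaces $T$ by a power.
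\end{para}

\begin{lemma}\label{crit}
Let $Z\subset U$ be smooth and connected, and let $Z'\subset Z$ be a dense Zariski open set. If the monodromy of $\V$ has finite order along every arc in $Z'$, then $Z$ is completable. If $Z$ is completable, the monodromy has finite order along every arc in $Z$.
\end{lemma}

\begin{proof}
As in \cite{M1}, Selberg's lemma gives a torsion-free normal subgroup of finite index in the monodromy group. Let $\widetilde Z$ be the corresponding covering, and let $Y$ be a smooth projective compactification with normal crossing boundary. A general curve transverse to a boundary component gives an arc in $Z'$. So the monodromy around each component has finite order, and is therefore trivial. The local system extends to $Y$, and so does the VHS \cite[Theorem 9.5]{Gri}. For the second assertion, lift the arc to $Y$ after a finite base change.
\end{proof}

\begin{para}
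Let $\cZ$ be an analytic space over the $\lambda$-disc, and let $\cP$ be a constructible complex on the part $\lambda\ne0$. Let $\Psi\cP$ be its complex of nearby cycles, normalized so that $\Psi$ preserves perverse sheaves. We say that $\cP$ is \emph{periodic at} $z\in\cZ_0$ if a positive power of $T$ is the identity of $\Psi\cP$ on a neighbourhood of $z$. This property passes to direct summands.
\end{para}

\begin{lemma}\label{per}
\begin{itemize}
\item[(i)] Let $\cP$ be a direct sum of shifted perverse sheaves, and let $\varpi:\cZ\to\cZ'$ be a proper map over the disc. If $\cP$ is periodic at all points of $\varpi^{-1}(z')$, then $R\varpi_*\cP$ is periodic at $z'$.
\item[(ii)] Let $\cZ$ be a family of curves and $z$ a node of $\cZ_0$. Suppose that $\cP$ is a shifted local system near $z$, whose monodromy around the vanishing circle does not have the eigenvalue $1$. If $\cP$ is periodic at the nearby points of $\cZ_0\setminus\{z\}$, it is periodic at $z$.
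\item[(iii)] Let $\cZ$ be a family of hypersurfaces of even dimension $n$, smooth for $\lambda\ne0$. Let $z$ be an isolated singular point of $\cZ_0$, with Milnor fibre $\Phi$. If the intersection form of $\Phi$ is nondegenerate and $T$ has finite order on $H^n(\Phi)$, then every local system on $\cZ$ is periodic at $z$. This applies to all singularities $A_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Morphisms of perverse sheaves glue \cite[2.1.21]{BBD}. By compactness, one power of $T$ is the identity on a neighbourhood of $\varpi^{-1}(z')$. Now use that $\Psi$ commutes with proper direct images.

(ii) The stalk of $\Psi\cP$ at $z$ is the cohomology of an annulus with coefficients in $\cP$, which is zero. So $\Psi\cP$ is the extension by zero of its restriction to the two punctured branches, and an endomorphism is determined by that restriction.

(iii) It suffices to treat the constant sheaf. Choose $e\ge 1$ with $T^e=1$ on $H^n(\Phi)$. The endomorphism $T^e-1$ of the nearby cycles vanishes away from $z$. It thus factors through a map $H^n(\Phi)\to H^n_c(\Phi)$, from the largest quotient to the largest subobject supported at $z$. The composite of this map with the isomorphism $H_c^n(\Phi)\to H^n(\Phi)$ is $T^e-1=0$. So the map is zero. For $A_k$ the intersection form is definite, and both hypotheses follow.
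\end{proof}

\begin{lemma}\label{model}
Let $h_1,h_2\in\C\{s,\lambda\}$ have the origin as an isolated common zero. After a base change there is a proper modification $\cC$ of $(\C^2,0)$, an isomorphism away from the origin, with the following properties.
\begin{itemize}
\item[(i)] The fibre $\cC_0$ is a nodal curve. It consists of the $s$-disc, which we call the \emph{root}, with a tree of rational curves attached.
\item[(ii)] The quotient $h_1/h_2$ extends to a morphism $\cC\to\P^1$.
\item[(iii)] Let $x$ be a node, and suppose that $h_i$ generates the ideal $(h_1,h_2)$ at $x$. Then the winding number of $h_i$ along the vanishing circle of $x$ is positive. It equals the number of zeros of $h_i$ inside that circle.
\end{itemize}
\end{lemma}

\begin{proof}
By Weierstrass preparation we may assume that the $h_i$ are polynomials in $s$. Take the stable limit \cite[\S4.2]{FP} of the maps $s\mapsto(s,h_1/h_2)\in\P^1\times\P^1$, and keep the part over a neighbourhood of $s=0$. This gives (i) and (ii). By stability, $h_1/h_2$ is nonconstant on every terminal component of the tree.

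For general $\kappa\in\C$, the function $h_1-\kappa h_2$ also generates the ideal at $x$, so it has the same winding number as $h_i$. It has a zero inside the circle, coming from a terminal component beyond $x$. The argument principle gives (iii).
\end{proof}

\begin{para}\label{charts}
Consider a degeneration of the $t$-line to a nodal curve. Each component has a coordinate $s$ given by a \emph{chart} $t=c(\lambda)+\lambda^\rho s$, with $c$ meromorphic and $\rho\in\Z$. Let $h(t)\ne0$ be a polynomial with coefficients meromorphic in $\lambda$. Given a chart, let $\nu(h)$ be the number of roots of $h$ for which $s$ stays bounded as $\lambda\to0$. This is the degree in $s$ of the term of lowest order in $\lambda$ of $h(c+\lambda^\rho s)$. Hence
\begin{equation}\label{nu}
\nu(h_1h_2)=\nu(h_1)+\nu(h_2),\qquad \nu(h')=\nu(h)-1\ \text{ if }\nu(h)\ge1 .
\end{equation}
Suppose that neither $\infty$ nor a root of $h$ tends to the node $x$. Then the vanishing circle of $x$ bounds a disc not containing $\infty$. The number of roots of $h$ in this disc is $\nu(h)$, computed in the chart of the component through $x$ on that side.
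\end{para}

\section{Properties of the families}\label{s3}

\subsection{A two-parameter family of complete intersections}

\begin{para}
Let $L=M^d$ with $d\ge4$. Fix a general pencil $\sigma,\tau\in H^0(X,M)$ with base locus $B$. Put $t=\tau/\sigma$, and write $H_t$ for the members of the pencil. It is a Lefschetz pencil, and $H_\infty$ is smooth. Let $G\in H^0(X,L)$ be a section whose zero locus is transverse to $B$, and put $g=G/\sigma^d$.

Let $\Sigma$ be the total space of $\cO_{\P^1}(d)$. It is the quotient of $(\C^2\setminus0)\times\C$ by $\C^*$ acting with weights $(1,1,d)$, and it has coordinates $(t,u)$ over $t\ne\infty$. Define $\pi:\cY\to\Sigma$ by
\[\cY_{(t,u)}=\{\tau=t\sigma,\ G=u\sigma^d\}\subset X,\]
and by the same equations with $\sigma$ and $\tau$ exchanged near $t=\infty$. The fibres have dimension $n-1$ and are smooth along $B$. Over the open set where $\pi$ is smooth, the sheaves $R^i\pi_*\W$ are constant for $i\ne n-1$, by the Lefschetz theorem and duality. By semisimplicity we can write, on that open set,
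\[R^{n-1}\pi_*\W=\underline{H^{n-1}(X,\W)}\oplus\K .\]
\end{para}

\begin{lemma}\label{infty}
There is an open set $\Sigma_\infty\subset\Sigma$ with compact complement, with $\pi_1(\Sigma_\infty)=\Z/d$, over which $\pi$ is smooth. If (H) holds, a loop in $\Sigma_\infty$ whose class is prime to $d$ acts on $\K$ without nonzero invariants.
\end{lemma}

\begin{proof}
For $(s_0,s_1)\in\C^2$, consider the subvariety
\[\{w:\ w^d=G,\ \ \sigma=s_0w,\ \ \tau=s_1w\}\]
of the total space of $M$. If $(s_0,s_1)\ne0$, it projects isomorphically onto the fibre of $\pi$ over $[s_0:s_1:1]$. If $(s_0,s_1)=0$, it is the smooth cyclic covering $\widehat B$ of $B$ branched along $G=0$. So these varieties form a smooth $\mu_d$-equivariant family over a small ball.

Let $\Sigma_\infty$ be the quotient of the punctured ball by $\mu_d$. The monodromy of $R^{n-1}\pi_*\W$ on $\Sigma_\infty$ is the action of $\mu_d$ on $H^{n-1}(\widehat B,\W)$. Its invariant part is $H^{n-1}(B,\W)$, which comes from $X$ by (H).
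\end{proof}

\begin{lemma}\label{general}
If $G$ is general, its zero locus is transverse to $B$ and to $H_\infty$. The singular points of the fibres of $\pi$ are ordinary double points, apart from finitely many \emph{cusps}. Each cusp lies over some $t_0\ne\infty$. Near it, $X$ has coordinates $(t,z,y_1,\dots,y_{n-1})$ in which
\[g=z^3+\alpha(t)z+\beta(t)+q(y),\qquad q(y)=\textstyle\sum y_i^2,\]
where $\alpha$ has a simple zero at $t_0$. No fibre of $\Sigma\to\P^1$ consists of critical values of $\pi$.
\end{lemma}

\begin{proof}
The first assertion is Bertini's theorem. For the rest we use that $L$ generates $3$-jets.

At each of the finitely many singular points of the $H_t$, the level set of a general $g$ is smooth and cuts $H_t$ in an ordinary double point. At any other point of $X\setminus B$, it is a condition of codimension $n+1$ on the jet of $G$ that $g|_{H_t}$ have a degenerate critical point. The codimension is larger if we also require corank at least $2$, or a vanishing cubic term along the kernel $\partial_z$ of the Hessian, or $\partial_t\partial_zg=0$. So a general $G$ has finitely many degenerate critical points, none on $H_\infty$, and none satisfying an extra condition. The normal form follows from the versality of the unfolding $z^3+\alpha z+\beta$.

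The last assertion is generic smoothness, applied to the level sets on $H_t\setminus B$.
\end{proof}

\subsection{The polynomials}

\begin{lemma}\label{sieve}
Let $m\ge2$. For all sufficiently large $d$ there is a positive multiple $a$ of $6$ such that the integers $1+a+a^2j$, for $0\le j\le m-2$, are smaller than $d$ and prime to $d$.
\end{lemma}

\begin{proof}
Write $a=6x$. For a prime $p\mid d$, the number $b_p$ of forbidden residues of $x$ modulo $p$ is at most $2m-2$. It is also at most $p-1$, since $x\equiv0$ is allowed. Thus $1-b_p/p\ge1/(1+b_p)$. Let $\omega$ be the number of prime factors of $d$. By inclusion--exclusion, the number of allowed $x\in[1,N]$ is at least
\[N\prod_{p\mid d}(1-b_p/p)-\prod_{p\mid d}(1+b_p)\ \ge\ N(2m)^{-\omega}-(2m)^\omega .\]
So some $x\le(2m)^{2\omega}+1$ is allowed. Since $\omega!\le d$, this bound is $d^{o(1)}$.
\end{proof}

\begin{para}\label{family}
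Fix such an $a$. Let $\A^m$ be the set of polynomials $f(t)$ such that
\[f'=f_1^{\,a},\qquad f_1'=f_2^{\,a},\qquad f_2\text{ is monic of degree }m-2 .\]
The parameters are the $m-2$ lower coefficients of $f_2$ and two constants of integration. They are polynomial functions of the coefficients of $f$, so $\A^m$ is an embedded affine space. It is stable under $f\mapsto f+c$. The degree of $f$ is $1+a+a^2(m-2)<d$.

Take $G$ general, and embed $\A^m$ in $\P^\vee$ by
\[f\longmapsto X_f=\{G=\sigma^df(\tau/\sigma)\}.\]
We regard $f$ as a binary form of degree $d$, that is, as a section $\Gamma_f:\P^1\to\Sigma$. The pullback of $\cY$ by $\Gamma_f$ is the blow-up $\widetilde X_f$ of $X_f$ along $B\cap\{G=0\}$.

As $\deg f<d$, the intersection $X_f\cap H_\infty=X_G\cap H_\infty$ is smooth. Since $H_\infty$ is ample, every $X_f$ has isolated singularities, and so does every $\widetilde X_f$.
\end{para}

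\begin{lemma}\label{count}
Let $f$ be an arc in $\A^m$, and fix a chart as in \ref{charts}.
\begin{itemize}
\item[(i)] The number $\nu(f)$ is zero or prime to $d$.
\item[(ii)] For every polynomial $\ell$ of degree at most $1$, the number $\nu(f-\ell)$ is zero or congruent to $1$ or $2$ modulo $6$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{nu}, $\nu(f_1)$ is $0$ or $1+a\nu(f_2)$, and $\nu(f)$ is $0$ or $1+a\nu(f_1)$. So $\nu(f)$ is $0$, $1$ or $1+a+a^2j$ with $0\le j\le m-2$. This gives (i).

If $\nu(f-\ell)\ge2$, apply \eqref{nu} twice and use $f''=af_1^{a-1}f_2^a$. We get
\[\nu(f-\ell)=2+(a-1)\nu(f_1)+a\nu(f_2)\equiv2-\nu(f_1)\pmod 6 .\]
Since $\nu(f_1)\equiv0$ or $1$ modulo $6$, this gives (ii).
\end{proof}

\section{Monodromy along arcs}\label{s4}

We first treat the place where non-simple isolated singularities appear.

\begin{proposition}\label{cusp}
Let $t_0,\alpha,\beta$ belong to a cusp as in Lemma \ref{general}. Let $f_\lambda$ be an arc in $\A^m$, and let $t=c(\lambda)+\lambda^\rho s$ be a chart with $c(0)=t_0$ and $\rho\ge1$. Put
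\[P(s,\lambda)=\alpha(t),\qquad Q(s,\lambda)=\beta(t)-f_\lambda(t).\]
Assume that $Q$ is holomorphic and vanishes at $(0,0)$, and that $Q(s,0)\not\equiv0$. Assume also that, near the origin and for $\lambda\ne0$, the functions $P,Q$ have no common zero and the hypersurface
\[z^3+Pz+Q+q(y)=0\]
is smooth. Then the constant sheaf on this family is periodic at the origin.
\end{proposition}

\begin{proof}
Consider the family of projective cubics $y^2=z^3+Pz+Q$ over the $(s,\lambda)$-plane, and let $\cG$ be its sheaf of first cohomology groups. It is a direct summand of the derived direct image of $\Q$, up to shift. Over $\lambda\neq0$ it is a shifted perverse sheaf, since the singular fibres there are nodal and lie over a smooth curve. Apply Lemma \ref{model} to $(P^3,Q^2)$. We show that $\cG$ is periodic at all points of the resulting curve $\cC_0$.

\step{Step 1: the monodromy at a node $x$ does not have the eigenvalue $1$.}
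For fixed $\lambda\ne0$, the function $P$ has at most one zero, which is simple. So if $P^3$ generates the ideal at $x$, its winding number is $3$. The winding number of $Q^2$ is even. Hence $P^3$ and $Q^2$ do not both generate, and $P^3/Q^2$ takes the value $\infty$ or $0$ at $x$. In both cases the cubics near $x$ are smooth for $\lambda\neq0$.

If the value is $\infty$, then $P$ has winding number $1$. Along the vanishing circle, scaling $Q$ to zero keeps the cubics smooth. The monodromy is thus that of $y^2=z^3+sz$, with eigenvalues $\pm i$.

If the value is $0$, let $k>0$ be the winding number of $Q$. Scaling $P$ to zero shows that the monodromy is that of $y^2=z^3+s^k$, with eigenvalues $e^{\pm2\pi ik/6}$. Let $\ell$ be the Taylor polynomial of order one of $\beta$ at $t_0$. Near $x$ we have
\[|Q-(\ell-f_\lambda)|=O(|t-t_0|^2)=O(|P|^2)=O(|Q|^{4/3}).\]
So no root of $f_\lambda-\ell$ tends to $x$, and by Rouch\'e's theorem exactly $k$ of its roots lie inside the circle. By \ref{charts} and Lemma \ref{count}(ii), $k\equiv1$ or $2$ modulo $6$.

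\step{Step 2: $\cG$ is periodic at the smooth points of $\cC_0$.}
At such a point the ideal $(P^3,Q^2)$ is generated by a power of $\lambda$. After a base change we can write $P=\lambda^{4h}P_1$ and $Q=\lambda^{6h}Q_1$, with $P_1,Q_1$ holomorphic and not both zero at the point. Over $\lambda\ne0$ our family is isomorphic to $y^2=z^3+P_1z+Q_1$. This family extends over $\lambda=0$ with smooth or nodal fibres.

Its discriminant does not vanish identically on the component of $\cC_0$ in question. Indeed that component contains a node, where $P^3/Q^2$ is $0$ or $\infty$. So the surface over $\lambda=0$ has only singularities $A_k$. Lemma \ref{per}(iii) and (i) give the claim.

\step{Step 3: conclusion.}
By Lemma \ref{per}(ii), $\cG$ is periodic at the nodes too. By Lemma \ref{per}(i), it is then periodic at the origin of the $(s,\lambda)$-plane.

Let $D$ be a small disc around $s=0$. The second cohomology of the elliptic surface over $D\times\{\lambda\}$ is $H^1(D,\cG)\oplus\Q$, so $T$ has finite order on it. This group surjects onto $H^2$ of the Milnor fibre, because the cuspidal cubic has no $H^3$. Adding an even number of squares does not change the monodromy of a deformation of an isolated singularity \cite[\S2.8]{AGV}. As $n$ is even, $T$ has finite order on the cohomology of the Milnor fibre of our $n$-dimensional family.

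Finally, $P(s,0)\equiv0$. So the singularity over $\lambda=0$ is $z^3+s^k+q(y)$, where $k$ is the winding number of $Q$ at the node lying on the root. By Step 1, $6\nmid k$. The eigenvalues of the classical monodromy are $-\zeta\zeta'$ with $\zeta^3=\zeta'^k=1$ and $\zeta,\zeta'\ne1$. None of them is $1$, so the intersection form is nondegenerate. Lemma \ref{per}(iii) applies.
\end{proof}

Let $U_m'\subset U_m$ be the set of those $f$ for which $\Gamma_f$ avoids the images of the cusps. It is a dense Zariski open subset of $\A^m$, because the constant term of $f$ is free.

\begin{proposition}\label{arcs}
Assume (H). Then $\V$ has monodromy of finite order along every arc in $U'_m$.
\end{proposition}

\begin{proof}
Let $C\to U_m'$ be the arc. Let $\Gamma:\P^1\times C\to\Sigma$ be given by the sections $\Gamma_{f_\lambda}$, and let $\varpi:\cX\to\P^1\times C$ be the pullback of $\cY$. The fibres of $\cX\to C$ are the smooth varieties $\widetilde X_{f_\lambda}$. Their cohomology contains that of $X_{f_\lambda}$, so it suffices to show that $T$ has finite order on $H^*(\widetilde X_{f_\lambda},\W)$.

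\step{Step 1: bounded arcs.}
Suppose that $f_\lambda$ has a limit $f_0$ in $\A^m$. The singularities of $\widetilde X_{f_0}$ are isolated by \ref{family}. At an ordinary double point of a fibre of $\pi$, the equation of $\widetilde X_{f_0}$ is $\sum_{i=1}^ny_i^2=h(t)$, which is smooth or of type $A_k$. At a cusp the Hessian of $g-f_0$ is nondegenerate, because $\alpha'(t_0)\ne0$. Lemma \ref{per}(iii) and (i) conclude.

From now on the arc is unbounded. Thus $f_\lambda=\lambda^{-N}f^0_\lambda$ with $N>0$, where $f^0_\lambda$ is holomorphic in $\lambda$ and $f_0^0\ne0$.

\step{Step 2: reduction to a family of curves.}
Saito's decomposition theorem \cite[5.3.1, 5.4.8]{Sa} writes $R\varpi_*\W$ as a direct sum of shifted simple perverse sheaves. Collecting constant summands, we obtain
\[R\varpi_*\W=\mathcal A\oplus\cK ,\]
where $\mathcal A$ is a constant complex, and $\cK$ is a sum of shifted perverse sheaves that equals $\Gamma^*\K[1-n]$ wherever $\varpi$ is smooth. The summand $\mathcal A$ contributes no monodromy. By Lemma \ref{per}(i), it is enough to find a proper extension $\cC$ of the family of lines over $\lambda=0$ such that $\cK$ is periodic at every point of $\cC_0$.

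\step{Step 3: the model.}
At each zero of the binary form $f^0_0$, trivialize $\cO(d)$ and apply Lemma \ref{model} to $(\lambda^N,f^0)$. This gives a nodal degeneration $\cC$ of $\P^1$ on which $f$, in these trivializations, is a morphism to $\P^1$. The function $\lambda^N$ has winding number zero, so it does not generate the ideal at any node. Hence $f=\infty$ at all nodes.

Let $k>0$ be the number of zeros of the binary form inside the vanishing circle of a node, that is, on the side away from the root. The point $t=\infty$ is one of the zeros of the form, so it does not tend to a node. By \ref{charts}, $k$ is $\nu(f)$ or $d-\nu(f)$ for some chart. By Lemma \ref{count}(i), either $k$ is prime to $d$ or $k=d$.

If nodes with $k=d$ exist, take the one farthest from the root. On the side of the root there is no zero of $f$, so $f=\infty$ there. Contract this side to a smooth point, and keep the name $\cC$. Now $k$ is prime to $d$ at every node.

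\step{Step 4: points where $f=\infty$.}
Near such a point, including the contracted one, $\Gamma$ maps the part $\lambda\ne0$ into $\Sigma_\infty$. So $\cK$ is there a shifted local system with finite monodromy group. It is therefore periodic if the point is smooth. At a node, the vanishing circle has class $\pm k$ in $\pi_1(\Sigma_\infty)=\Z/d$. Lemmas \ref{infty} and \ref{per}(ii) show that $\cK$ is periodic there as well.

\step{Step 5: points where $f$ is finite.}
Such a point $x$ is a smooth point of $\cC_0$, on a component where $t$ is constant and $f$ is not. The map $\Gamma$ extends across $x$, and we extend $\cX$ by pulling back $\cY$. By Lemma \ref{per}(i), it suffices to show that $\W$ is periodic at each point of the fibre of $\cY$ over $\Gamma(x)$.

At a smooth point of that fibre this is clear. At an ordinary double point, $\cX$ has the equation $\sum_{i=1}^ny_i^2=h(s,\lambda)$. We have $h(s,0)\not\equiv0$ by the last assertion of Lemma \ref{general}. So the fibre over $\lambda=0$ is smooth or of type $A_k$, and Lemma \ref{per}(iii) applies. At a cusp we apply Proposition \ref{cusp}. Its hypotheses hold because $f$ is nonconstant on the component and the arc lies in $U_m'$.
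\end{proof}

\section{The construction in every dimension}\label{s5}

Two more lemmas will give properties (b) and (c). In both, $L=M^d$ with $d\ge4$.

\begin{lemma}\label{pi1}
Let $N$ be the number of singular members of a general line $F+\C\sigma^d$ in $H^0(X,L)$. If a line of this form has exactly $N$ singular members, the fundamental group of its set of smooth members surjects onto $\pi_1(U)$.
\end{lemma}

\begin{proof}
Let $\widehat U\subset H^0(X,L)$ be the cone over $U$, and consider the smooth morphism
\[\widehat U\longrightarrow H^0(X,L)/\C\sigma^d .\]
The complement of $\widehat U$ is an irreducible hypersurface. Its general point $F$ has a single node, which is not on $H_\infty$, so $F+\varepsilon\sigma^d$ is smooth for small $\varepsilon\ne0$. Hence the image of our morphism has a complement of codimension at least $2$, and is simply connected.

By Nori \cite[Lemma 1.5]{No}, a smooth surjective morphism of smooth connected varieties with connected general fibre gives an exact sequence $\pi_1(\text{general fibre})\to\pi_1(\text{source})\to\pi_1(\text{target})$. This proves the lemma for a general line. The lines with exactly $N$ singular members form a connected Zariski open set, over which the morphism is a fibre bundle. The result therefore holds for all of them.
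\end{proof}

\begin{lemma}\label{torelli}
Let $F_v$, for $v\in(\C^m,0)$, be a holomorphic family of sections of $L$. Assume that the singular points of $X_{F_0}$ are $m$ nodes $x_1,\dots,x_m$, and that the matrix $(\partial F/\partial v_j)(x_i)$ is invertible at $v=0$. Then the period map of $\V$ is immersive at a general point near $0$.
\end{lemma}

\begin{proof}
Let $E=\Fil^p$ be the smallest nonzero Hodge subbundle of $\W\otimes\cO_X$. It is Nakano semipositive, by Griffiths' curvature formula \cite{Gri}. Nakano's vanishing theorem and Castelnuovo--Mumford regularity show that $\omega_X\otimes E\otimes M^{j}$ is globally generated for $j\ge n+2$. As $nd/2\ge n+2$, there is a section $\eta$ of $\omega_X\otimes E\otimes L^{n/2}$ that vanishes at no $x_i$. Put $b=p+n/2+1$. Comparing the Hodge filtration with the order of the pole, we get
\[\Omega_v=\operatorname{Res}\big(\eta/F_v^{n/2}\big)\in\Fil^{b}H^n(X_{F_v},\W).\]

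Near $x_i$ write $F_v=y_0^2+\dots+y_n^2-h_i(v)$. The $h_i$ are coordinates on $(\C^m,0)$. Set $h_i=w_i^2$. The local monodromies are reflections, so the VHS $H^n(X_{F_v},\W)$ extends to the $w$-polydisc. At $w=0$, the anti-invariant part of the product of these reflections is the vanishing cohomology of the nodes, namely the Hodge structure $\bigoplus_i\W_{x_i}(-n/2)$. Its $\Fil^b$ is zero. So at $w=0$ the space $\Fil^b$ is annihilated by the cycles $\delta_i\otimes e$, where $\delta_i$ is the vanishing sphere and $e\in\W_{x_i}^\vee$.

For a holomorphic $(n+1)$-form $\theta$ near $x_i$, the period of $\operatorname{Res}(\theta/F_v)$ over $\delta_i$ is $h_i^{(n-1)/2}$ times a holomorphic function. The value of that function at $0$ is a nonzero constant times $\theta(x_i)$. Differentiating $n/2-1$ times with respect to the constant term of $F_v$ gives
\begin{equation}\label{period}
\int_{\delta_i\otimes e}\Omega=w_i\big(\kappa\,\langle e,\eta(x_i)\rangle+O(w)\big),\qquad\kappa\ne0 .
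\end{equation}
The homology is spanned by these cycles and by cycles that avoid the nodes. The periods over the latter are holomorphic. Hence $\Omega$ is a holomorphic section of $\Fil^b$ on the whole polydisc.

Let $\xi=\sum\xi_i\,\partial/\partial w_i$ lie in the kernel of the differential of the period map at $w=0$. Then $\nabla_\xi\Omega\in\Fil^b$, so its periods over the cycles $\delta_i\otimes e$ vanish. By \eqref{period}, $\xi_i=0$ for all $i$. The period map is thus immersive at $w=0$, and hence nearby. Finally, $\V$ differs from this VHS by a constant summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $d_0(m)\ge2m$ so that Lemma \ref{sieve} applies, and let $\A^m$ be as in \ref{family}. Fix $f_*\in\A^m$.

\step{Step 1: properties (a) and (b).}
For general $G$, property (a) follows from Proposition \ref{arcs} and Lemma \ref{crit}. The hypersurfaces $X_{f_*+c}$, for $c\in\C$, form a general line in the sense of Lemma \ref{pi1}, and this line lies in $\A^m$. This gives (b).

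\step{Step 2: property (c).}
The tangent space of $\A^m$ at $f_*$ is an $m$-dimensional space of polynomials. Choose $x_1,\dots,x_m\in X\setminus H_\infty$ so that evaluation at the points $t(x_i)$ is an isomorphism from this space to $\C^m$.

The sections of $M^d$ singular at all the $x_i$ include the products of $d\ge2m$ hyperplanes with two factors through each $x_i$. By Bertini's theorem, a general such section $F_0$ has nodes at the $x_i$ and no other singularity. Put $G_0=F_0+\sigma^df_*(\tau/\sigma)$. By Lemma \ref{torelli}, the period map of the family defined by $G_0$ is immersive at some $f$ with $X_f$ smooth.

This remains true for all $G$ in a Euclidean neighbourhood of $G_0$. That neighbourhood meets the Zariski open set of those $G$ for which Step 1 is valid. For $G$ in the intersection, (a), (b) and (c) all hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Take $\sigma=x_0$ and $\tau=x_{n+1}$, and let $G$ be a general form of degree $d$ in $x_0,\dots,x_n$ only. Consider the Thom--Sebastiani hypersurfaces
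\[g(x_1,\dots,x_n)=f(t),\qquad f=t^d+c_{d-2}t^{d-2}+\dots+c_0 .\]
They form the affine part of a linear subspace $\P^{d-1}\subset\P^\vee$, whose members at infinity are all singular. The polynomial $g$ has $(d-1)^n$ nondegenerate critical points, with distinct critical values.

\step{Step 1: property (a).}
The zero locus of $G$ is transverse to $B=\P^{n-1}$, and (H) holds, so Lemma \ref{infty} applies. Over $t\ne\infty$ the fibre $\cY_{(t,u)}$ is the closure of $\{g=u\}$ in $\P^n$. It has at worst an ordinary double point, and it is smooth for general $u$.

Given an arc, substitute $\lambda^{-\rho}t$ for $t$, with $\rho$ large. This is an automorphism of $\P^{n+1}$ that fixes $G$, so the family over $\lambda\neq0$ is unchanged up to isomorphism. Now $f_\lambda=\lambda^{-\rho d}f^0_\lambda$ with $f^0_0=t^d$. We follow Steps 2--5 of Proposition \ref{arcs}. In Step 3, each $k$ satisfies $0<k\le d$. Since $d$ is prime, $k$ is prime to $d$ or equal to $d$. In Step 5, all the components concerned lie over $t=0$, so only ordinary double points occur. The monodromy thus has finite order along every arc, and Lemma \ref{crit} gives (a).

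\step{Step 2: property (b).}
For general $f$, the polynomial $g-f$ has $(d-1)^{n+1}$ distinct critical values. By B\'ezout's theorem this is the largest possible number. So Lemma \ref{pi1} applies to the line $f+\C$.

\step{Step 3: property (c).}
By the Riemann existence theorem we can choose $f$ so that its critical values are $d-1$ distinct critical values of $g$. Then $X_f$ has exactly $d-1$ nodes, lying over distinct values of $t$. Evaluation at these values is an isomorphism on polynomials of degree at most $d-2$. So Lemma \ref{torelli} applies.

This proves the theorem for $m=d-1$. For smaller $m$, take an $m$-dimensional linear subspace containing a general line $f+\C$.
\end{proof}

\section{Generic subspaces of dimension at least seven}\label{s6}

\begin{proof}[Proof of Theorem \ref{seven}]
Since $L$ is $5$-jet ample, $L\otimes\mathfrak m_x^5$ is generated by its global sections away from $x$. By Bertini's theorem, every $4$-jet at $x$ is the jet of a section whose zero locus is smooth away from $x$.

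\step{Step 1: the simple elliptic locus.}
Consider the pairs $(x,[F])$ such that $X_F$ is singular at $x$ with Hessian of corank at least $3$. They form an irreducible variety of dimension $\dim\P^\vee-7$. For a general pair, $x$ is the only singular point, and it is of type $\widetilde E_6$:
\[y_0^3+y_1^3+y_2^3+\mu y_0y_1y_2+y_3^2+\dots+y_n^2 .\]
The image $\Lambda\subset\P^\vee$ of this variety is therefore irreducible of codimension $7$. Let $[F]\in\Lambda$ be general. Let $\Phi$ be the Milnor fibre at $x$, contained in a nearby smooth hypersurface $X'$.

\step{Step 2: the map $\iota:H_n(\Phi,\W)\to H_n(X',\W)$ is injective.}
The exact sequence
\[0\to H_{n+1}(X',\W)\to H_{n+1}(X_F,\W)\to H_n(\Phi,\W)\xrightarrow{\ \iota\ }H_n(X',\W)\]
shows that $\dim\operatorname{Ker}\iota$ is constant on a dense Zariski open subset of $\Lambda$. We compute it near a point $[F_1]\in\Lambda$ whose only singularity has the $4$-jet
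\[y_0^3+y_1^3+y_2^4+y_3^2+\dots+y_n^2 .\]
This singularity is semi-quasihomogeneous. Its monodromy eigenvalues are products of two nontrivial cube roots of unity and one nontrivial fourth root, so none is $1$. The intersection form of its Milnor fibre $\Phi_1$ is thus nondegenerate, and $H_n(\Phi_1,\W)$ injects into $H_n(X',\W)$. For $F$ near $F_1$, the Milnor lattice of $F$ embeds in that of $F_1$, as for any adjacency. So $\iota$ is injective.

\step{Step 3: conclusion.}
A generic $\P^m$ with $m\ge7$ meets $\Lambda$ transversally at a general point $[F]$. The tangent directions to $\Lambda$ at $[F]$ are sections vanishing at $x$. So $\P^m$ contains some $[F']$ with $F'(x)\ne0$.

Consider the pencil $F-\lambda F'$ near $\lambda=0$. Its monodromy is supported in $\Phi$, where it is the classical monodromy $h$ of the singularity. For $e\ge1$ we have
\[T^e-1=\iota\circ(1+h+\dots+h^{e-1})\circ\operatorname{Var}\circ\,r ,\]
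where $r:H_n(X',\W)\to H_n(\Phi,\partial\Phi;\W)$ is the natural map and $\operatorname{Var}$ is the variation operator.

The map $r$ is surjective, because it is dual to $\iota$ and $\W$ is self-dual. The operator $\operatorname{Var}$ is an isomorphism \cite[\S2.3]{AGV}. Since $n$ is even, $h$ has the eigenvalue $1$, so $1+h+\dots+h^{e-1}\ne0$. Hence $T^e\ne1$ for all $e\ge1$. The summand $H^n(X,\W)$ is constant, so $T$ has infinite order on $\V$. The last assertion of the theorem follows from Lemma \ref{crit}.
\end{proof}

\end{document}
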